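\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Sk}{\mathcal{P}}
\newcommand{\Fr}{\mathcal{H}}

\begin{document}

\title{A short proof that locally twisted homogeneous diagrams are minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of I.~Alekseev's theorems that locally twisted link diagrams attain the Morton--Franks--Williams bound and that the homogeneous ones among them realize the crossing number. An extreme coefficient of the skein polynomial of such a diagram is a product of sums over closed walks in symmetric groups. We show that each sum has exactly one term of top degree.
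\end{abstract}

\maketitle

\section{Introduction}

This paper concerns link diagrams whose minimality can be seen by inspection. All diagrams are oriented. A diagram is {\it minimal} if no diagram of the same link has fewer crossings, and {\it optimal} if no diagram of the same link has fewer Seifert circles.

In \cite{Al20}, I.~Alekseev introduces {\it locally twisted} diagrams. Such a diagram consists of homogeneous braids placed in boxes, no two Seifert circles pass through two common boxes, and every layer of constant sign in every braid begins and ends with a half twist. The precise definitions are in Section~\ref{SecDef}. We give a new proof of the main result of that paper.

\begin{Theorem}[Alekseev]\label{Minimal}
A link diagram that is both locally twisted and homogeneous is minimal.
\end{Theorem}

As in \cite{Al20}, this follows from a statement about the skein polynomial $\Sk(\D;a,z)$ that does not require $\D$ to be homogeneous. Denote by $\omega(\D)$ the writhe of $\D$, by $s(\D)$ the number of its Seifert circles, and by $e$ and $E$ the lowest and the highest exponent of $a$ in $\Sk(\D;a,z)$. A locally twisted diagram is both {\it locally $-$twisted} and {\it locally $+$twisted}, and these two conditions can be treated separately.

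\begin{Theorem}[Alekseev]\label{Sharp}
If $\D$ is locally $-$twisted, then $E=-\omega(\D)+s(\D)-1$. If $\D$ is locally $+$twisted, then $e=-\omega(\D)-s(\D)+1$. In particular, if $\D$ is locally twisted, then the Morton--Franks--Williams inequality $(E-e)/2+1\leq s(\D)$ is an equality.
\end{Theorem}

\begin{Corollary}\label{Optimal}
A locally twisted diagram is optimal.
\end{Corollary}

\subsection{Related results}

For closed positive braids with a full twist, sharpness is due to J.~Franks and R.~F.~Williams \cite{FW87}; see also T.~K\'alm\'an's full-twist formula \cite{Ka09}. J.~Gonz\'alez-Meneses and P.~M.~G.~Manch\'on \cite{GM14} characterize sharpness for closed positive braids. They expand a braid in permutation braids and observe that only the trivial one contributes to the extreme coefficient. K.~Nakagane \cite{Na21} carries out this expansion for knitted diagrams, using a lemma of K.~Murasugi and J.~H.~Przytycki \cite{MP93}. Sharpness is characterized for all positive diagrams in \cite{Al22}, and for alternating diagrams by Y.~Diao, G.~Hetyei, and P.~Liu in \cite{DHL20}.

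Our proof uses several of these ideas. Lemma~\ref{Lone} is the lemma of Murasugi and Przytycki, and Proposition~\ref{Product} is Nakagane's computation with its coefficients written out. We include proofs of both. The walks that describe these coefficients are a two-sign form of V.~Deodhar's distinguished subexpressions \cite{De85}; compare also F.~Jaeger's state sum \cite{Ja91}. The idea of examining the highest power of $z$ in the extreme coefficient comes from \cite{Al20}, and the walk in Section~\ref{SecondStep} is the counterpart of the leaf $\mathcal{U}^\ast$ constructed there.

\subsection{Discussion}

The difficulty in Theorem~\ref{Sharp} is that crossings of both signs occur, so that terms of a skein expansion may cancel. In \cite{Al20}, cancellation is ruled out by means of coherent resolution trees, castles without traps, and templates induced by deleting link components, together with the analysis of leaves in \cite{DHL20}. We use none of these. Our new ingredient is Lemma~\ref{Forced}, an elementary statement about swapping adjacent entries in a row of numbers. It shows that a walk has no choice inside a half twist, whatever it does in the neighboring layers.

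We quote only the existence of the skein polynomial, Morton's inequalities, and the definition of permutation braids. For Theorem~\ref{Minimal}, we also quote Cromwell's theorem on homogeneous diagrams. The original proof relies on the same classical facts.

Section~\ref{SecDef} contains the definitions. In Section~\ref{SecSkein}, we reduce Theorem~\ref{Minimal} and Corollary~\ref{Optimal} to Theorem~\ref{Sharp} and treat lone crossings. In Section~\ref{SecWalks}, we express the extreme coefficient through walks. In Section~\ref{SecProof}, we prove Theorem~\ref{Sharp}.

\section{Locally twisted homogeneous diagrams}\label{SecDef}

In this section, we recall the classes of diagrams studied in \cite{Al20}.

\subsection{Locally twisted braid words}

A {\it braid word} on $n$ strands is a word in the letters $\sigma_k^{\pm1}$, $1\leq k<n$, where $\sigma_k$ is a positive crossing. We call $k$ the {\it index} of the letter. For $p<q$, the {\it half twist} on the strands $p,\ldots,q$ is the braid
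\[
\Delta_{p,q}=(\sigma_p\cdots\sigma_{q-1})(\sigma_p\cdots\sigma_{q-2})\cdots\sigma_p .
\]

Let $r\in\{1,-1\}^{n-1}$. A word $w$ is {\it $r$-homogeneous} if each of its letters of index $k$ has exponent $r_k$. For every maximal run $r_p=\ldots=r_{q-1}$ of equal signs, the letters of $w$ with indices $p,\ldots,q-1$ form a subword, called the {\it layer} of sign $r_p$ on the positions $p,\ldots,q$. The layer is {\it twisted} if it has the form $v_1v_2v_3$, where each of $v_1$ and $v_3$ represents $\Delta_{p,q}^{r_p}$. Letters of different layers may be interleaved in $w$ in any way.

\begin{definition}
A braid word is {\it locally $-$twisted} (resp.\ {\it locally $+$twisted}, {\it locally twisted}) if, for some $r$, it is $r$-homogeneous and all of its negative layers (resp.\ all of its positive layers, all of its layers) are twisted.
\end{definition}

\subsection{Link templates}

A {\it template} consists of finitely many disjoint oriented circles and finitely many disjoint arcs in the plane. Each arc has its ends on the circles and meets each circle at most once, and the circles that it meets all cross it in the same direction. The template is {\it knitted} if any two circles are met by at most one common arc.

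A {\it braid placement} $\pi$ assigns to each arc $\alpha$ a braid word $\pi(\alpha)$ with one strand for each circle meeting $\alpha$. Thickening every arc $\alpha$ to a {\it box} and drawing $\pi(\alpha)$ in it, we get a link diagram. Its Seifert circles are the circles of the template.

\begin{definition}
A link diagram is {\it locally $-$twisted} (resp.\ {\it locally $+$twisted}, {\it locally twisted}) if it is given by a knitted template and a braid placement all of whose words have this property.
\end{definition}

\subsection{Homogeneous link diagrams}

The {\it Seifert graph} of a diagram has a vertex for each Seifert circle and a signed edge for each crossing. The diagram is {\it homogeneous} \cite{Cr89} if within each block of this graph all edges have the same sign.

\section{The skein polynomial}\label{SecSkein}

In this section, we state the classical degree bounds, make the reduction to Theorem~\ref{Sharp}, and improve one of the bounds in the presence of a lone crossing.

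\subsection{The Morton--Franks--Williams inequality}

The skein polynomial \cite{HOMFLY,PT87} is the link invariant with values in $\mathbb{Z}[a^{\pm1},z^{\pm1}]$ that equals $1$ on the unknot and satisfies $a\Sk(\D_+)-a^{-1}\Sk(\D_-)=z\Sk(\D_0)$. Here $\D_+$, $\D_-$, and $\D_0$ differ at one place, where they have a positive crossing, a negative crossing, and its oriented smoothing. We put $\Fr(\D)=a^{\omega(\D)}\Sk(\D)$. Then
\begin{equation}\label{Skein}
\Fr(\D_+)-\Fr(\D_-)=z\Fr(\D_0),
\end{equation}
and $\Fr=((a-a^{-1})/z)^{s-1}$ for a diagram with $s$ circles and no crossings.

Let $|\D|$ be the number of crossings of $\D$, and let $M$ be the highest exponent of $z$ in $\Sk(\D)$. By Morton's theorems \cite[Theorems 1 and 2]{Mo86}, every diagram satisfies
\begin{gather}
-\omega(\D)-s(\D)+1\leq e\leq E\leq-\omega(\D)+s(\D)-1,\label{MortonA}\\
M\leq|\D|-s(\D)+1.\label{MortonZ}
\end{gather}
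The Morton--Franks--Williams inequality follows from \eqref{MortonA}. By Cromwell's theorem \cite[Theorem~4]{Cr89}, equality holds in \eqref{MortonZ} for homogeneous diagrams. (The disconnected case follows from the connected one, since $\Sk$ is multiplicative under split union up to the factor $(a-a^{-1})/z$.)

\subsection{Reduction to Theorem \ref{Sharp}}

This argument goes back to Murasugi \cite[Proposition~7.4]{Mu91}. Let $\D$ be locally twisted, and let $\D'$ be any diagram of the same link. Theorem~\ref{Sharp} and \eqref{MortonA} give $s(\D')\geq(E-e)/2+1=s(\D)$, which is Corollary~\ref{Optimal}. If $\D$ is also homogeneous, then
\[
|\D'|\geq M+s(\D')-1\geq M+s(\D)-1=|\D|,
\]
which is Theorem~\ref{Minimal}.

\subsection{Lone crossings}

The next lemma is the simplest case of \cite[Theorem~8.3]{MP93}. The proof is a single application of the Murasugi--Przytycki move, so the gap found in \cite{St13}, which concerns iterating the move, plays no role.

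\begin{Lemma}\label{Lone}
If two Seifert circles of $\D$ are joined by exactly one crossing, and this crossing is negative, then $\deg_a\Fr(\D)<s(\D)-1$.
\end{Lemma}

\begin{proof}
Draw the Seifert circles of $\D$ together with a short {\it chord} for each crossing. Every chord goes from the right side of one circle to the left side of another. Let the chord $x$ of the given crossing go from the right side of $C$ to the left side of $C'$. Let $K$ be the union of $C$, the chords other than $x$ on the right side of $C$, and the circles at which these chords end. By assumption, $K$ misses $C'$. Hence $x$ meets the boundary of a thin regular neighborhood of $K$ exactly once. Let $\gamma$ be the boundary component that it meets, oriented so that $K$ is on its right.

The simple closed curve $\gamma$ misses the Seifert circles, so it lies in the region of their complement that contains $x$. This region is on the right of $C$ and on the left of the other circles of $K$. Thus $\gamma$ runs opposite to $C$ and in the same direction as the other circles. If $\gamma$ meets a chord $y\neq x$, then it does so once, next to the end of $y$ on one of these other circles.

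\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,>=stealth,scale=0.85,
  over/.style={preaction={draw=white,-,line width=5pt}}]
\draw[->] (0,0)--(2,2);
\draw[over,->] (2,0)--(0,2);
\node[below] at (0,0) {$C$};
\node[below] at (2,0) {$C'$};
\node at (2.9,1) {$\longmapsto$};
\begin{scope}[xshift=3.8cm]
\draw[->] (0,0)--(2,2);
\draw[->] (2,0) .. controls (2,0.8) and (1,0.8) .. (1,0);
\draw[->] (1,2) .. controls (1,1.2) and (0,1.2) .. (0,2);
\node[below] at (0,0) {$C$};
\node[below] at (1,0) {$\gamma$};
\node[below] at (2,0) {$C'$};
\end{scope}
\begin{scope}[xshift=9cm]
\draw[->] (0,0)--(2,2);
\draw[over,->] (2,0)--(0,2);
\draw[over,->] (1,0) .. controls (1.8,0.6) and (1.8,1.4) .. (1,2);
\node[below] at (1,0) {$\gamma$};
\end{scope}
\end{tikzpicture}
\caption{The change near $x$ (left) and the new diagram near $y$ (right).}
\label{Move}
\end{figure}

Delete the overpass at $x$ and lead it along $\gamma$ instead, above the rest of the diagram (Figure~\ref{Move}). The new diagram $\D'$ represents the same link. Near each chord $y$ met by $\gamma$, we see a braid on three strands. Its two new crossings have opposite signs, and smoothing it gives back the arcs of the two old circles and of $\gamma$. Near $x$, the negative crossing disappears, and the three curves $C$, $\gamma$, and $C'$ are joined into one. Therefore $s(\D')=s(\D)-1$ and $\omega(\D')=\omega(\D)+1$. Applying \eqref{MortonA} to $\D'$, we get $E\leq-\omega(\D)+s(\D)-3$.
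\end{proof}

\section{Walks on braid words}\label{SecWalks}

In this section, we compute the coefficient of $a^{s(\D)-1}$ in $\Fr(\D)$ for any braid placement on a knitted template.

\subsection{Preliminaries on permutations}

We view a permutation $\rho$ of $\{1,\ldots,n\}$ as the row $(\rho(1),\ldots,\rho(n))$. If $t_k$ is the transposition of $k$ and $k+1$, then $\rho t_k$ is this row with the entries in positions $k$ and $k+1$ swapped. We call $k$ an {\it ascent} of $\rho$ if $\rho(k)<\rho(k+1)$, and a {\it descent} otherwise.

A negative word $\sigma_{k_1}^{-1}\cdots\sigma_{k_l}^{-1}$ is {\it reduced} if each $k_m$ is an ascent of $t_{k_1}\cdots t_{k_{m-1}}$. Equivalently, $l$ is the number of inversions of $\rho=t_{k_1}\cdots t_{k_l}$. The braid represented by a reduced word depends only on $\rho$ (see \cite{EM94}). It is the {\it negative permutation braid} $T_\rho$. Thus
\begin{equation}\label{Perm}
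T_{\rho t_k}=T_\rho\sigma_k^{-1}\ \text{ if $k$ is an ascent of $\rho$},\qquad
T_{\rho t_k}=T_\rho\sigma_k\ \text{ if $k$ is a descent of $\rho$}.
\end{equation}

\subsection{Definition of walks}

\begin{definition}
A {\it walk} on a braid word $w$ starts at the identity permutation and reads the letters of $w$ in order. At a letter $\sigma_k^{\varepsilon}$, it either {\it moves} from the current permutation $\rho$ to $\rho t_k$ or {\it stays} at $\rho$. Moving is always allowed. Staying is allowed only if
\[
\varepsilon=1\text{ and $k$ is an ascent of $\rho$},\qquad\text{or}\qquad
\varepsilon=-1\text{ and $k$ is a descent of $\rho$}.
\]
The {\it weight} of the walk is the product of the factors $\varepsilon z$ over the letters at which it stays. A walk is {\it closed} if it ends at the identity. We denote by $\tau(w)\in\mathbb{Z}[z]$ the sum of the weights of the closed walks on $w$.
\end{definition}

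For example, the word $(\sigma_1\sigma_2^{-1})^3$ has two closed walks. One moves at every letter, and the other moves only at the first and the last $\sigma_2^{-1}$. So $\tau=1-z^4$ for this word.

\begin{Proposition}\label{Product}
Let $\D$ be given by a knitted template with $s$ circles and a braid placement $\pi$. Then the coefficient of $a^{s-1}$ in $\Fr(\D)$ is $z^{1-s}\prod_\alpha\tau(\pi(\alpha))$, where $\alpha$ runs over the arcs of the template.
\end{Proposition}

\begin{proof}
Fix the contents of all boxes but one, and let $[\beta]$ be the value of $\Fr$ when the remaining box contains $\beta$. This value depends only on the braid $\beta$, because the link and the writhe do. For any braid $u$, relations \eqref{Perm} and \eqref{Skein} give
\[
[T_\rho\sigma_k^\varepsilon u]=
\begin{cases}
[T_{\rho t_k}u]+\varepsilon z\,[T_\rho u]&\text{if staying at $\rho$ is allowed at the letter $\sigma_k^\varepsilon$},\\
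[T_{\rho t_k}u]&\text{otherwise}.
\end{cases}
\]
Indeed, $T_{\rho t_k}$ equals $T_\rho\sigma_k^{-\varepsilon}$ in the first case and $T_\rho\sigma_k^{\varepsilon}$ in the second. Applying this rule letter by letter in every box, we write $\Fr(\D)$ as a sum over all choices of one walk on each word $\pi(\alpha)$. Each term is the product of the weights of the walks times $\Fr(\D')$, where $\D'$ has $T_{\rho_\alpha}$ in the box $\alpha$, and $\rho_\alpha$ is the end of the walk on $\pi(\alpha)$.

Suppose that some $\rho_\alpha$ is not the identity. Let $m$ be the largest number that it does not fix, and let $j<m$ be the position of $m$ in its row. Then $T_{\rho_\alpha}=T_{\rho}\,\sigma_{m-1}^{-1}\sigma_{m-2}^{-1}\cdots\sigma_j^{-1}$, where $\rho$ permutes only $1,\ldots,m-1$. So $T_{\rho_\alpha}$ can be drawn with exactly one crossing of index $m-1$, and this crossing is negative. Since the template is knitted, the two circles that it joins have no other box in common. By Lemma~\ref{Lone}, the term does not contribute to the coefficient of $a^{s-1}$.

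If all the walks are closed, then $\D'$ has no crossings, and the coefficient of $a^{s-1}$ in $\Fr(\D')$ is $z^{1-s}$.
\end{proof}

\section{Proof of Theorem \ref{Sharp}}\label{SecProof}

The proof has three steps. First, we show that a reduced word at the start of a layer forces every walk to move. Second, we deduce that $\tau(w)\neq0$ for every locally $-$twisted word $w$. Third, we apply Proposition~\ref{Product}.

\subsection{First step}

\begin{Lemma}\label{Forced}
Let $w$ be a braid word on $n$ strands, and let $1\leq p<q\leq n$. Suppose that the subword formed by the letters of $w$ with indices $p,\ldots,q-1$ begins with a reduced negative word $v$. Then every walk on $w$ moves at every letter of $v$.
\end{Lemma}

\begin{proof}
Follow a walk up to the last letter of $v$. Along with its current permutation $\rho$, we keep a second row $\mu$. The entries $\mu(p),\ldots,\mu(q)$ are obtained from $p,\ldots,q$ by performing the swaps given by the letters of $v$ read so far. We extend them by $\mu(i)=\mu(p)$ for $i<p$ and $\mu(i)=\mu(q)$ for $i>q$. We claim that at all times
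\begin{equation}\label{Invariant}
i<j\ \text{ and }\ \mu(i)<\mu(j)\quad\Longrightarrow\quad\rho(i)<\rho(j).
\end{equation}
This is true at the start, when $\rho$ is the identity. Assume that it is true before a letter of index $k$. Put $t=t_k$, and let $\rho'$ and $\mu'$ be the rows after this letter. We first check that either nothing changes, or $\rho'=\rho t$ and
\begin{equation}\label{Step}
\mu'(k)\geq\mu'(k+1),\qquad
\mu(t(i))\leq\mu'(i)\ \text{ for }i\leq q,\qquad
\mu'(j)\leq\mu(t(j))\ \text{ for }j\geq p.
\end{equation}

{\it Case 1}. The letter is not in $v$. Then $k<p$ or $k\geq q$, so $\mu'=\mu=\mu t$. If the walk stays, nothing changes. If it moves, \eqref{Step} holds with equalities.

{\it Case 2}. The letter is in $v$. Since $v$ is reduced, $\mu(k)<\mu(k+1)$. By \eqref{Invariant}, $k$ is an ascent of $\rho$. The letter is negative, so {\it the walk must move}. On the positions $p,\ldots,q$, we have $\mu'=\mu t$. The swap takes the larger entry to the left, so $\mu'(k)>\mu'(k+1)$, $\mu(p)\leq\mu'(p)$, and $\mu'(q)\leq\mu(q)$. The last two inequalities give \eqref{Step} for $i<p$ and for $j>q$.

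Now let $\rho'=\rho t$, and let $i<j$ and $\mu'(i)<\mu'(j)$. Then $i<q$ and $j>p$ by the way the rows are extended. By \eqref{Step}, we have $(i,j)\neq(k,k+1)$, so $t(i)<t(j)$, and
\[
\mu(t(i))\leq\mu'(i)<\mu'(j)\leq\mu(t(j)).
\]
Thus \eqref{Invariant} gives $\rho'(i)=\rho(t(i))<\rho(t(j))=\rho'(j)$. This proves the claim, and Case~2 proves the lemma.
\end{proof}

\subsection{Second step}\label{SecondStep}

Let $w$ be a locally $-$twisted word. Write each negative layer as $v_1v_2v_3$, and {\it mark} the letters of $v_1$ and $v_3$. Let $d$ be the number of unmarked letters of $w$.

\begin{Lemma}\label{Leading}
The polynomial $\tau(w)$ has leading term $\pm z^d$.
\end{Lemma}

\begin{proof}
Consider a negative layer on the positions $p,\ldots,q$. The words $v_1$ and $v_3$ represent $\Delta_{p,q}^{-1}$. Hence each of them reverses the order of these positions and, by its exponent sum, has $\binom{q-p+1}{2}$ letters. So both are reduced, and they remain reduced when read backward. By Lemma~\ref{Forced}, every walk on $w$ moves at the letters of $v_1$. A closed walk read backward is a walk on the reversed word, so by the same lemma it also moves at the letters of $v_3$.

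Thus every closed walk moves at all marked letters. Its weight has degree at most $d$, with equality only if it stays at all unmarked letters. It remains to check that moving at exactly the marked letters does define a closed walk.

If $\sigma_k$ is a positive letter of $w$, then no marked letter has index $k$. So the current permutation always preserves $\{1,\ldots,k\}$, and $k$ is an ascent. Staying is therefore allowed at all positive letters. Next, distinct negative layers occupy disjoint sets of positions, since a positive layer lies between them. Hence the entries in the positions of a negative layer are reversed by $v_1$, remain in decreasing order throughout $v_2$, and are restored by $v_3$. So staying is allowed at the letters of $v_2$, and the walk is closed.
\end{proof}

\subsection{Third step}

Let $\D$ be locally $-$twisted. By Proposition~\ref{Product} and Lemma~\ref{Leading}, the coefficient of $a^{s(\D)-1}$ in $\Fr(\D)$ is a product of nonzero Laurent polynomials in $z$. Together with \eqref{MortonA}, this gives $E=-\omega(\D)+s(\D)-1$.

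Let $\D$ be locally $+$twisted. Switching all crossings gives a locally $-$twisted diagram $\overline{\D}$ with the same Seifert circles and the opposite writhe. The skein relation shows that $\Sk(\overline{\D};a,z)=\Sk(\D;-a^{-1},z)$. By the previous case, $-e=\omega(\D)+s(\D)-1$.

If $\D$ is locally twisted, then both equalities hold, and so $(E-e)/2+1=s(\D)$. This completes the proof of Theorem~\ref{Sharp}, and with it the proofs of Corollary~\ref{Optimal} and Theorem~\ref{Minimal}. \qed

\end{document}
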